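# Leptonic Radiative Decay and Neutrino Masses in Supersymmetry without R parity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a closed form for the one-loop amplitude of $\ell_j\to\ell_i\gamma$ in supersymmetry without R parity. It holds at leading order in $\cot\beta$ and the lepton Yukawa couplings, and is exact in the bilinear couplings and in electroweak mixing. We then match it to the neutrino mass matrix, allowing arbitrary cancellations between tree and loop masses. At the benchmark of Chen and Kong, the combination $\mu_1^*B_2$ cannot account for a signal at MEG II. The combination $B_1^*B_2$, absent from their analysis, can. At fixed neutrino masses and large $m_A$ its rate grows as $\tan^6\!\beta\;m_A^4$, and it can reach the present limit with TeV superpartners and no cancellation in the neutrino masses. We also show that $B^*\lambda$ induces $\mu$–$e$ conversion at tree level. This improves the bounds on four such products by a factor of 3500, or about 400 after the earlier bounds are rescaled to current data.

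## I. INTRODUCTION

Neutrino oscillations show that lepton flavor is not conserved. In supersymmetry (SUSY) without R parity, the couplings that generate neutrino masses also change the flavor of charged leptons. The question is whether the measured masses leave room for an observable decay. We use the limits [1–3]

$$Br(\mu\to e\gamma)<1.5\times10^{-13},\qquad R(\mu\,{\rm Au}\to e\,{\rm Au})<7\times10^{-13},\qquad \Sigma\equiv\sum m_\nu<0.12\ {\rm eV}.$$

The final sensitivity expected of MEG II is $6\times10^{-14}$.

Chen and Kong [4], extending Ref. [5], evaluated the scalar loops for $\ell_j\to\ell_i\gamma$ numerically. They bounded products of R-parity violating (RPV) parameters one at a time, and concluded that $\mu_1^*B_2$ could give a signal at $10^{-13}$–$10^{-14}$. They left open a joint analysis with the neutrino masses over the full parameter space.

Other studies reached negative conclusions. Carvalho, Gómez and Romão [6] computed the full one-loop amplitude with universal high-scale soft terms, and found that the solar mass splitting excludes a measurable rate. Abada, Davidson and Losada [7] solved for real bilinear couplings in terms of oscillation data. They estimated the flavor-violating rates, including the $BB$ term, with all masses equal, and found them negligible. Induced sneutrino flavor mixing was also noted in Ref. [8]. Recent work on the bilinear model concentrates on neutrino, Higgs, $b$-decay and collider data [9]. For $\mu$–$e$ conversion, Refs. [10, 11] include fermion mixing but not the scalar mixing due to $B_i$, and the latest analysis [12] treats trilinear couplings.

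The present work goes further in four ways.

1. The amplitude is reduced to one matrix function, Eq. (11).
2. An inequality, Eq. (21), controls all bilinear contributions to $\mu\to e\gamma$ simultaneously, for complex couplings and any cancellation in the neutrino masses.
3. The $B_1^*B_2$ term is shown to be observable for parameters that fit the oscillation data, Eq. (26).
4. The bounds on $B^*\lambda$ are strengthened by a tree-level process, Eq. (18).

All our numbers are hand evaluations of the formulas displayed. For a like-for-like comparison we use the benchmark of Ref. [4], although its spectrum is now too light to be realistic. Heavy spectra are treated in Sec. IV C.

Section II fixes the notation and recalls the neutrino masses. The amplitude is derived in Sec. III and applied in Sec. IV. We conclude in Sec. V.

## II. THE GENERIC SUPERSYMMETRIC STANDARD MODEL

The leptonic superpotential and the soft terms we need are

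$$W=\varepsilon_{ab}\Big[\mu_\alpha\hat H_u^a\hat L_\alpha^b+\tfrac12\lambda_{\alpha\beta k}\hat L_\alpha^a\hat L_\beta^b\hat E_k\Big],\qquad V_{\rm soft}\supset\big(\varepsilon_{ab}B_\alpha H_u^a\tilde L_\alpha^b+{\rm h.c.}\big)+\tilde L^\dagger\tilde m_L^2\tilde L+\tilde m_E^2\tilde E^\dagger\tilde E, \tag{1}$$

with $\alpha,\beta=0,\dots,3$. We adopt the single-VEV parametrization (SVP) [13]. In it $\langle\tilde\nu_i\rangle=0$, $\langle\tilde\nu_0\rangle=v\cos\beta$ and $\langle H_u^0\rangle=v\sin\beta$, with $v=174$ GeV, and $\lambda_{0jk}=y_j\delta_{jk}$.

As in the benchmark of Ref. [4], the R-parity conserving parameters are real and the slepton masses are flavor universal in this basis, $(\tilde m_L^2)_{ij}=s\,\delta_{ij}$. The RPV parameters may be complex. Define

$$\mathcal M_{\alpha\beta}=(\tilde m_L^2)_{\alpha\beta}+\mu_\alpha^*\mu_\beta,\qquad s_0=\mathcal M_{00},\qquad \xi_i=\frac{\mu_i}{\mu_0},\qquad b_i=\frac{B_i}{\cos\beta}. \tag{2}$$

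The tadpole conditions are

$$\mathcal M_{0i}=B_i\tan\beta,\qquad s_0+\tfrac12M_Z^2\cos2\beta=B_0\tan\beta=m_A^2\sin^2\!\beta. \tag{3}$$

Let $\delta_d$ and $\delta_u$ be the fluctuations of $\tilde\nu_0$ and $H_u^0$, and let $\Phi=\sin\beta\,\delta_d-\cos\beta\,\delta_u^*$. To first order in the RPV parameters, the quadratic potential of the neutral scalars is

$$V_2=m_A^2|\Phi|^2+M_Z^2\big(\cos\beta\,{\rm Re}\,\delta_d-\sin\beta\,{\rm Re}\,\delta_u\big)^2+m_{\tilde\nu}^2|\tilde\nu_i|^2+\big(b_i\Phi^*\tilde\nu_i+{\rm h.c.}\big). \tag{4}$$

By the *bilinear model* we mean that all trilinear RPV couplings vanish in the SVP. If $y_e$ and $y_\mu$ are neglected, only $\xi_i$ and $b_i$ break the $U(2)$ symmetry of $(\hat L_1,\hat L_2)$. At second order in them, and at any loop order, the $(e,\mu)$ block of the neutrino mass matrix therefore has the form

$$m_{ij}=a\,\xi_i\xi_j+\kappa\,(\xi_ib_j+b_i\xi_j)+c\,b_ib_j. \tag{5}$$

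The leading coefficients are known [14]. With $M_{\tilde\gamma}=c_W^2M_1+s_W^2M_2$,

$$a=-\frac{M_Z^2M_{\tilde\gamma}\cos^2\!\beta}{M_1M_2-M_Z^2M_{\tilde\gamma}\sin2\beta/\mu_0}, \tag{6}$$

$$c=\frac{M_Z^2\sin^22\beta}{64\pi^2}\sum_n\int_0^\infty\!\frac{(gN_{n2}-g'N_{n1})^2\,m_n\;t^2\,dt}{(t+m_n^2)(t+m_{\tilde\nu}^2)^2(t+m_h^2)(t+m_H^2)(t+m_A^2)}. \tag{7}$$

Here $N$ is the real neutralino mixing matrix in the basis $(\tilde B,\tilde W^0,\tilde H_d^0,\tilde H_u^0)$, the $m_n$ are signed masses, and the Higgs masses are those of Eq. (4). The Higgs factor in Eq. (7) is the difference of the ${\rm Im}\,\Phi$ and ${\rm Re}\,\Phi$ propagators at Euclidean momentum squared $t$.

The coefficient $\kappa$ is the $\mu B$ loop. Like $c$, it is of order $\cos^2\!\beta/16\pi^2$, so $\kappa^2/|ac|$ is suppressed by a loop factor. Our inequalities hold for any $\kappa$. In quoting numbers we assume only $\kappa^2\le|ac|$.

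## III. LEPTONIC RADIATIVE DECAYS

The leading term at large $\tan\beta$ is obtained by letting $\cot\beta\to0$ at fixed $\lambda_{\alpha\beta k}$, $\mu_\alpha$ and $\mathcal M$. By Eq. (3), $B_\alpha\to0$, and only $H_u$ keeps a VEV. Put $\mu=(\sum|\mu_\alpha|^2)^{1/2}$ and $n_\alpha=\mu_\alpha/\mu$. Three simplifications follow.

- The fermion doublet $\tilde H_d=n_\alpha L_\alpha$ enters the usual chargino and neutralino mass matrices, taken at $\cos\beta=0$. The three orthogonal doublets and the $E_k$ do not mix with these states.
- The scalar $H_u$ does not mix with the sleptons, since every such term is proportional to $B_\alpha$ or $v\cos\beta$.
- The $\tilde\nu_\alpha$ and $\tilde l_\alpha$ have mass matrices equal to $\mathcal M$ plus a multiple of the identity. There is no $\tilde\nu\tilde\nu$ term.

We write the charged fermions as $l_\alpha=n_\alpha^*\tilde H_d^-+u_{\alpha i}e_i$, where $n_\alpha u_{\alpha i}=0$ and $u^\dagger u=1$. We choose $u$ and the basis of the $E_k$ so that the light mass matrix $v\cos\beta\,\lambda_{0\alpha k}u_{\alpha i}$ is diagonal. Finally, we define

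$$w_{\beta k}=n_\alpha^*\lambda_{\alpha\beta k}.$$

### A. Charged scalar vertices

In two-component notation, the couplings of a light charged lepton to a neutralino, together with the left-right slepton mixing, are

$$\begin{aligned}\mathcal L\supset{}&\frac{u_{\alpha i}}{\sqrt2}\,e_i(g\tilde W^0+g'\tilde B)\,\tilde l_\alpha^*-\sqrt2g'E_k\tilde B\tilde E_k^*-w_{\beta k}\tilde H_d^0\big(E_k\tilde l_\beta+u_{\beta i}e_i\tilde E_k\big)\\&+\mu v\,w_{\beta k}\,\tilde l_\beta\tilde E_k+{\rm h.c.}\end{aligned} \tag{8}$$

The last term comes from $|\partial W/\partial\tilde\nu_\alpha|^2$. The mixing due to $A$ terms carries a factor $\cos\beta$ and drops out.

### B. Neutral scalar vertices

The couplings to a chargino are

$$\mathcal L\supset-g\,u_{\alpha i}\,e_i\tilde W^+\tilde\nu_\alpha^*+w_{\beta k}\,E_k\tilde H_d^-\tilde\nu_\beta+{\rm h.c.} \tag{9}$$

### C. The decay amplitude

Let $C_{ji}$ be the coefficient of the dipole joining $E_j$ to $e_i$. In the normalization of Ref. [4], $|C_{ji}|=m_j|A_2^R|$ and $|C_{ij}|=m_j|A_2^L|$, so that

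$$\frac{Br(\ell_j\to\ell_i\gamma)}{Br(\ell_j\to\ell_i\nu\bar\nu)}=\frac{48\pi^3\alpha}{G_F^2m_j^2}\big(|C_{ji}|^2+|C_{ij}|^2\big). \tag{10}$$

The light lepton masses vanish in our limit. A surviving diagram therefore needs a heavy internal fermion that couples to both $E_j$ and $e_i$. The $W$, the $Z$ and the scalars in $H_u$, including the Goldstone bosons, do not connect light leptons to heavy fermions. Quarks do not couple to $E_j$. Hence Eqs. (8) and (9) give the complete one-loop amplitude at this order.

Consider a fermion of mass $m$ and a scalar of squared mass $z$, coupled to the two leptons with strengths $h_1$ and $h_2$. Up to a common sign, they contribute $h_1h_2\phi_6/32\pi^2$ if the fermion is charged, and $-h_1h_2\phi_3/32\pi^2$ if the scalar is charged [15]. The functions are

$$\phi_3(z;m)=\int_0^1\!\frac{2m\,t(1-t)\,dt}{(1-t)z+tm^2},\qquad \phi_6(z;m)=\int_0^1\!\frac{2m\,t^2\,dt}{(1-t)z+tm^2}.$$

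They equal $(m/z)F_{3,6}(m^2/z)$ in the notation of Ref. [4].

Four diagrams are of first order in $\lambda_{\alpha\beta k}$. Their scalar lines are $\tilde\nu$, $\tilde l$, $\tilde E$, and $\tilde l$–$\tilde E$ with one mixing insertion. Each contains exactly one factor $w_{\beta j}$ and one factor $u_{\alpha i}$. The sum over doublet mass eigenstates between these factors replaces the argument of the loop function by the matrix $\mathcal M$. Thus

$$\boxed{\,C=w^T\,F(\mathcal M)\,u\,} \tag{11}$$

where the four diagrams, in the order listed, give

$$\begin{aligned}32\pi^2F(z)={}&-g\sum_kU_{k2}V_{k1}\,\phi_6\big(z-\tfrac12M_Z^2;m_k\big)+\frac1{\sqrt2}\sum_np_nN_{n3}\,\phi_3(z_L;m_n)\\&-\sqrt2g'\sum_nN_{n1}N_{n3}\,\phi_3(z_R;m_n)-g'\mu v\sum_np_nN_{n1}\frac{\phi_3(z_L;m_n)-\phi_3(z_R;m_n)}{z_L-z_R}.\end{aligned} \tag{12}$$

Here $U$, $V$ and $m_k$ are the standard chargino mixing matrices and masses, and

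$$p_n=gN_{n2}+g'N_{n1},\qquad z_L=z+(\tfrac12-s_W^2)M_Z^2,\qquad z_R=\tilde m_E^2+s_W^2M_Z^2.$$

No expansion in $\mu_i$, $B_i$ or $M_Z/M_{\rm SUSY}$ has been made. With R parity conserved, $2m_\mu y_\mu F(s)$ is the familiar $\tan\beta$-enhanced contribution to the muon anomaly [15].

We now expand Eq. (11) to second order in the RPV parameters. Write $F(\mathcal M)=F(s)\mathbb 1+G$. In terms of the divided differences

$$F[s,s_0]=\frac{F(s_0)-F(s)}{s_0-s},\qquad F[s,s,s_0]=\frac{F[s,s_0]-F'(s)}{s_0-s},$$

the standard expansion of a matrix function [16] gives

$$G_{00}=F(s_0)-F(s),\qquad G_{0i}=G_{i0}^*=b_iF[s,s_0],\qquad G_{ji}=b_j^*b_iF[s,s,s_0]+\mu_0^2\xi_j^*\xi_iF'(s).$$

In $w^TGu$ it is enough to use $w_{0j}=-y_j\xi_j^*$, $w_{kj}=y_j\delta_{kj}$, $u_{0i}=-\xi_i$ and $u_{ki}=\delta_{ki}$. In $w^Tu$, the term with $n_0^*$ is proportional to the diagonal mass matrix, and the rest equals $\xi_k^*\lambda_{kij}+y_j\xi_j^*\xi_i$. For $i\ne j$ we obtain

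$$C_{ji}=F(s)\,\xi_k^*\lambda_{kij}+y_j\Big[K_{BB}\,b_j^*b_i+K_{B\mu}\,(b_j^*\xi_i+\xi_j^*b_i)+K_{\mu\mu}\,\xi_j^*\xi_i\Big], \tag{13}$$

$$K_{BB}=F[s,s,s_0],\qquad K_{B\mu}=-F[s,s_0],\qquad K_{\mu\mu}=F(s_0)+\mu_0^2F'(s). \tag{14}$$

The two mixed terms have the same coefficient. This explains the near equality of the bounds on $\mu_i^*B_j$ and $B_i^*\mu_j$ found numerically in Ref. [4].

## IV. RESULTS AND DISCUSSIONS

Table I lists the benchmark and the resulting coefficients. As a check, we impose the limit $Br(\mu\to e\gamma)<1.2\times10^{-11}$ used in Ref. [4]. Equation (13) then gives

$$\frac{|\mu_3^*\lambda_{321}|}{\mu_0}<2.1\times10^{-7},\qquad \frac{|B_1^*\mu_2|}{\mu_0^3},\ \frac{|\mu_1^*B_2|}{\mu_0^3}<6.6\times10^{-7},\qquad \frac{|\mu_1^*\mu_2|}{\mu_0^2}<3.2\times10^{-5}.$$

The values found there by numerical diagonalization are $2.1\times10^{-7}$, $6.5\times10^{-7}$, $7.1\times10^{-7}$ and $3.7\times10^{-5}$. The last is the most sensitive to subleading terms, because the two parts of $K_{\mu\mu}$ partly cancel. Higher orders in $y_\tau$ are not small at this benchmark, so we apply Eq. (13) only to the muon.

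### A. The $|B^*\lambda|$ contributions

The product $B^*\lambda$ is absent from Eq. (13), which is why the one-loop decay constrains it weakly. It does, however, induce $\mu$–$e$ conversion at tree level. The mechanism resembles Higgs-mediated conversion in the seesaw model [17], but here the flavor-changing vertex needs no loop.

The sneutrinos couple through $\mathcal L=-\tilde\nu_kJ_k+{\rm h.c.}$, with $J_k=\lambda_{kij}\bar\ell_jP_L\ell_i$. Eliminating $\tilde\nu_k$ with Eq. (4) adds $-|J_k+b_k\Phi^*|^2/m_{\tilde\nu}^2$ to the potential. Minimizing over the Higgs fields gives

$${\rm Re}\,\Phi=\frac{b_k^*J_k+{\rm h.c.}}{2m_{\tilde\nu}^2m_A^2},\qquad {\rm Re}\,\delta_d=-\frac{\sin\beta}{\cos2\beta}\,{\rm Re}\,\Phi,\qquad {\rm Re}\,\delta_u=-\frac{\cos\beta}{\cos2\beta}\,{\rm Re}\,\Phi. \tag{15}$$

The last two relations express the vanishing of the $M_Z^2$ term of Eq. (4). The field ${\rm Im}\,\Phi$ couples to pseudoscalar quark densities and does not contribute to coherent conversion. Inserting Eq. (15) in the quark Yukawa couplings, we find, with no expansion in $\cot\beta$,

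$$\mathcal L_{\rm eff}=\frac{\bar e\,(B_k^*\lambda_{k21}P_L+B_k\lambda_{k12}^*P_R)\,\mu}{2v\,m_{\tilde\nu}^2m_A^2\cos\beta\cos2\beta}\Big[\tan\beta\sum_{d,s,b}m_q\bar qq+\cot\beta\sum_{u,c,t}m_q\bar qq\Big]+{\rm h.c.} \tag{16}$$

An operator $C_N(\bar eP_{L,R}\,\mu)(\bar NN)$ gives [18]

$$R=\frac{4m_\mu^5}{\Gamma_{\rm capt}}\big|C_pS^{(p)}+C_nS^{(n)}\big|^2. \tag{17}$$

For gold, $S^{(p)}=0.0614$, $S^{(n)}=0.0918$ and $\Gamma_{\rm capt}=8.6\times10^{-18}$ GeV. With $C_p\simeq C_n$, the limit is $|C_N|<2.2\times10^{-12}\ {\rm GeV}^{-2}$.

The $d$, $s$ and $b$ densities carry fractions $0.043$, $0.043$ and $0.066$ of the nucleon mass [19], or $0.15$ in total. At large $\tan\beta$, taking one product at a time,

$$|B_k^*\lambda_{k21}|,\ |B_k\lambda_{k12}^*|<3.4\times10^{-4}\ {\rm GeV}^2\Big(\frac{m_{\tilde\nu}}{100\ {\rm GeV}}\Big)^2\Big(\frac{m_A}{100\ {\rm GeV}}\Big)^2\Big(\frac{40}{\tan\beta}\Big)^2. \tag{18}$$

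At the benchmark this is $3.7\times10^{-8}\mu_0^2$, compared with $1.3\times10^{-4}\mu_0^2$ in Ref. [4].

A photon dipole cannot cancel the effect. In gold it gives $R\simeq4\times10^{-3}\,Br(\mu\to e\gamma)$ [18], so MEG II restricts it to about 3% of the limiting amplitude. Nor is the bound implied by neutrino masses. Requiring $|cb_k^2|<0.06$ eV gives only $|B_k|<1.4\ {\rm GeV}^2$, so Eq. (18) is stronger whenever $|\lambda|>5\times10^{-4}$.

### B. The $|B^*\mu|$ and $|B^*B|$ contributions

We turn to the bilinear model and let $\xi=(\xi_1,\xi_2)$ and $b=(b_1,b_2)$ be arbitrary complex vectors. Neutrino masses alone do not bound their lengths, because the terms of Eq. (5) can cancel. The cancellation is nevertheless very restrictive.

Assume $a\ne0$ and $\Delta\equiv\sqrt{\kappa^2-ac}\ne0$, and define

$$r_\pm=\frac{-\kappa\pm\Delta}{a},\qquad x_\pm=\xi-r_\pm b.$$

Since $r_++r_-=-2\kappa/a$ and $r_+r_-=c/a$, Eq. (5) factorizes in a form familiar from minimal seesaw models [20]:

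$$m=\frac a2\big(x_+x_-^T+x_-x_+^T\big).$$

Direct calculation gives

$${\rm Tr}\,m^\dagger m=\frac{a^2}{2}\big(\|x_+\|^2\|x_-\|^2+|x_+^\dagger x_-|^2\big),\qquad |\det m|=\frac{a^2}{4}\big(\|x_+\|^2\|x_-\|^2-|x_+^\dagger x_-|^2\big).$$

The singular values of $m$ obey $(\sigma_1+\sigma_2)^2={\rm Tr}\,m^\dagger m+2|\det m|$. They cannot exceed the two largest singular values of the full neutrino mass matrix, of which $m$ is a block. Therefore

$$|a|\,\|x_+\|\,\|x_-\|=\sigma_1+\sigma_2\le\Sigma. \tag{19}$$

Let $x$ be the shorter of $x_\pm$, $r$ the corresponding root, and $x'$ the longer vector. From $b=a(x_--x_+)/2\Delta$ we have $\|b\|\le|a|\,\|x'\|/|\Delta|$. Together with Eq. (19), this gives

$$\xi=r\,b+x,\qquad \|x\|\,\|b\|\le\frac{\Sigma}{|\Delta|},\qquad \|x\|^2\le\frac{\Sigma}{|a|}. \tag{20}$$

Large bilinear couplings must thus be nearly parallel, with a fixed ratio.

Now insert Eq. (20) into Eq. (13). Using $|b_2x_1|+|x_2b_1|\le\|x\|\,\|b\|$ and $2|x_1x_2|\le\|x\|^2$, we obtain

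$$\boxed{\begin{aligned}C_{21}&=y_\mu\Big[\big(K_{BB}+2K_{B\mu}\,{\rm Re}\,r+K_{\mu\mu}|r|^2\big)\,b_2^*b_1+\epsilon\Big],\\ |\epsilon|&\le\Sigma\left(\frac{|K_{B\mu}+rK_{\mu\mu}|}{|\Delta|}+\frac{|K_{\mu\mu}|}{2|a|}\right).\end{aligned}} \tag{21}$$

Nothing has been assumed about the mass ordering, the mixing angles, the phases, or the third row of the mass matrix. The amplitude $C_{12}$ is smaller by $m_e/m_\mu$.

At the benchmark $ac<0$, so $|\Delta|\ge\sqrt{|ac|}=2.45\times10^{-8}\ {\rm GeV}^{-1}$. Also $|r|\le(1+\sqrt2)\sqrt{|c/a|}=1.8\times10^{-6}\ {\rm GeV}^{-2}$. The $r$-dependent terms then change $K_{BB}$ by less than 8%, and $|\epsilon|\le5.7\times10^{-13}\ {\rm GeV}^{-1}$. On its own, this remainder would give

$$Br(\mu\to e\gamma)\big|_\epsilon\le1.4\times10^{-15}. \tag{22}$$

This is forty times below the final MEG II sensitivity. A signal at this benchmark would therefore measure $|B_1^*B_2|$, however the neutrino masses are tuned.

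The present limit is $|C_{21}|<1.45\times10^{-13}\ {\rm GeV}^{-1}$, so Eq. (21) implies $|b_1b_2|<1.34\times10^3\ {\rm GeV}^4$. Equation (20) bounds both $|\xi_1b_2|$ and $|b_1\xi_2|$ by $|r\,b_1b_2|+\Sigma/|\Delta|$. With all bilinear couplings varied together,

$$\frac{|B_1^*B_2|}{\mu_0^4}\lesssim2.5\times10^{-9},\qquad \frac{|\mu_1^*B_2|}{\mu_0^3},\ \frac{|B_1^*\mu_2|}{\mu_0^3}\lesssim1\times10^{-8}. \tag{23}$$

If only one pair $(\mu_i,B_j)$ with $i\ne j$ is nonzero, as in Ref. [4], a simpler argument applies and covers the $\tau$ modes too. The $(i,j)$ minor of the mass matrix is $(ac-\kappa^2)\,\xi_i^2b_j^2$, where $\kappa$ is real but may now depend on $y_\tau$. Its modulus is at most $\Sigma^2/4$. Hence $|\xi_ib_j|\le\Sigma/2\sqrt{|ac|}$, or

$$|\mu_i^*B_j|/\mu_0^3<3.4\times10^{-9}. \tag{24}$$

This updates the term-by-term neutrino bounds drawn in Ref. [4]. For $\mu_1^*B_2$ it limits the branching ratio to about $3\times10^{-16}$. Table II collects the results.

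### C. Parameter variations

The $B_2^*B_1$ amplitude is fixed by the loop part of one neutrino mass entry, $m^{\rm loop}_{e\mu}=c\,b_1b_2$:

$$|C_{21}|\simeq y_\mu\,\Big|\frac{K_{BB}}{c}\Big|\,\big|m_{e\mu}^{\rm loop}\big|. \tag{25}$$

At the benchmark, $Br(\mu\to e\gamma)\simeq3.5\times10^{-14}\,(|m^{\rm loop}_{e\mu}|/0.01\ {\rm eV})^2$.

As $m_A$ grows, $K_{BB}$ and $K_{B\mu}$ fall as $m_A^{-2}$, while $c$ falls as $m_A^{-4}$. The bound on $\epsilon$ tends to a constant, but the amplitude (25) grows as $m_A^2$.

To make this explicit, set $M_1=M_2=\mu_0=\sqrt s=\tilde m_E=M$, with $M_Z\ll M\ll m_A$. At first order in $v$, and with $D=(1-t)z+tM^2$, Eq. (12) becomes

$$32\pi^2F(z)=v\int_0^1\!dt\left[\frac{M^2\big(2g^2t^3+(g'^2-g^2)\,t^2(1-t)\big)}{D^2}+\frac{2g'^2\,t(1-t)^2}{D}\right]+{\rm const}.$$

Differentiating at $z=M^2$ gives

$$32\pi^2F'(M^2)=-\frac{v}{M^4}\Big[\frac{g^2}{5}+\frac{g'^2-g^2}{15}+\frac{g'^2}{10}\Big].$$

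The integral in Eq. (7) reduces to $m_A^{-4}\int_0^\infty t\,dt/(t+M^2)^3=1/(2M^2m_A^4)$. Therefore

$$K_{BB}\simeq-\frac{F'(M^2)}{m_A^2}=\frac{(4g^2+5g'^2)\,v}{960\pi^2M^4m_A^2},\qquad c\simeq\frac{(g^2+g'^2)M_Z^2}{32\pi^2\tan^2\!\beta\;M\,m_A^4}.$$

The loop factors cancel in the ratio. With $y_\mu v\simeq m_\mu\tan\beta$, we find

$$\boxed{\begin{aligned}Br(\mu\to e\gamma)&\simeq\frac{48\pi^3\alpha}{G_F^2}\left[\frac{4+s_W^2}{30}\,\frac{|m_{e\mu}^{\rm loop}|\,m_A^2\tan^3\!\beta}{M_Z^2M^3}\right]^2\\&=2.3\times10^{-13}\Big(\frac{|m^{\rm loop}_{e\mu}|}{0.01\ {\rm eV}}\Big)^2\Big(\frac{\tan\beta}{10}\Big)^6\Big(\frac{m_A}{100\ {\rm TeV}}\Big)^4\Big(\frac{1\ {\rm TeV}}{M}\Big)^6.\end{aligned}} \tag{26}$$

Such values of $m_{e\mu}^{\rm loop}$ occur in the simplest fit to the oscillation data. If $y_\tau$ is also neglected, Eq. (5) holds for three flavors. It can then be written as $m=a\,\eta\eta^T+\bar c\,bb^T$, with $\eta=\xi+\kappa b/a$ and $\bar c=c-\kappa^2/a\simeq c$. In terms of the lepton mixing matrix $U^\nu$, choose

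$$\sqrt a\,\eta_i=\sqrt{m_3}\,U^{\nu*}_{i3},\qquad \sqrt{\bar c}\,b_i=\sqrt{m_2}\,U^{\nu*}_{i2}.$$

This reproduces normal ordering with $m_1=0$. The two vectors are orthogonal, so nothing cancels.

Taking $m_2=0.0086$ eV and $|U^\nu_{e2}U^\nu_{\mu2}|\simeq0.33$ gives $|m_{e\mu}^{\rm loop}|\simeq0.0028$ eV. For this solution MEG II sets an *upper* limit on the heavy Higgs mass,

$$m_A\lesssim170\ {\rm TeV}\,\Big(\frac{10}{\tan\beta}\Big)^{3/2}\Big(\frac{M}{1\ {\rm TeV}}\Big)^{3/2}. \tag{27}$$

At the reference point of Eq. (27), the RPV expansion parameter $\sum|b_i|^2/(m_A^2M^2)$ is only $2\times10^{-3}$.

The growth has a simple origin. Integrating out the heavy doublet shifts the slepton mass matrix by $-b_j^*b_i/m_A^2$, which violates flavor but conserves lepton number. A neutrino mass needs, in addition, the small splitting between the scalar and the pseudoscalar, much as in the scotogenic model [21]. The resulting factor $\tan^6\!\beta\,(m_A/M)^4$ is absent from the equal-mass estimate of Ref. [7]. There is no conflict with Ref. [6], whose boundary conditions differ and whose solar mass comes from the bottom loop.

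Two limitations should be kept in mind.

First, like Ref. [4], we take $(\tilde m_L^2)_{12}=0$ in the SVP. A nonzero entry would add to the shift just described, and could mimic or cancel it. We also do not explain the alignment of soft terms that makes $\xi_i$ small.

Second, the factor $\sin^22\beta$ in Eq. (7) is a property of the tree-level Higgs potential. Two-loop terms can change $c$ by a relative amount of order $g^2\tan^2\!\beta/16\pi^2$. This is moderate at $\tan\beta=10$, but may be a factor of a few at $\tan\beta=40$. Equations (19)–(21) remain valid with the corrected coefficients. The number in Eq. (22) scales approximately as $1/|c|$, so it stays below the MEG II sensitivity even if $c$ is ten times smaller. Equations (11)–(18) do not involve $c$.

## V. CONCLUSION

At leading order in $\cot\beta$ and the lepton Yukawa couplings, the one-loop radiative amplitude without R parity is $w^TF(\mathcal M)u$. This formula reproduces the numerical $\mu^*\lambda$, $\mu^*B$ and $\mu^*\mu$ bounds of Ref. [4] for the muon to 15% or better, and it supplies the $B^*B$ term.

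For the bilinear model with universal sleptons, Eq. (21) gives the matching of $\mu\to e\gamma$ to the neutrino masses that was left open there, with no restriction on cancellations. At the benchmark, a visible rate requires $B_1^*B_2$. For a heavy Higgs sector that contribution follows Eq. (26), and MEG II already tests solutions that fit the oscillation data.

Finally, tree-level conversion in gold gives

$$\frac{|B_3^*\lambda_{321}|}{\mu_0^2},\ \frac{|B_1^*\lambda_{121}|}{\mu_0^2},\ \frac{|B_3\lambda_{312}^*|}{\mu_0^2},\ \frac{|B_2\lambda_{212}^*|}{\mu_0^2}<3.7\times10^{-8}$$

at the same benchmark. These products are therefore natural targets for Mu2e and COMET.

## Tables

**TABLE I.** The benchmark of Ref. [4] and derived quantities, for $g=0.650$ and $s_W^2=0.23$. Lists in parentheses give the four terms of Eq. (12) in order.

| Quantity | Value |
|---|---|
| $M_1,\ M_2,\ \mu_0$ | $100,\ 200,\ 135$ GeV |
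| $\tan\beta,\ y_\mu$ | $40,\ 0.0243$ |
| $s=\tilde m_E^2,\ s_0$ | $10^4,\ 38225\ {\rm GeV}^2$ |
| $m_{\tilde\nu},\ m_A$ | $76.5,\ 185$ GeV |
| Chargino masses at $\cos\beta=0$ | $111.5,\ 242.1$ GeV |
| Neutralino masses at $\cos\beta=0$ | $79.9,\ 126.9,\ -148.7,\ 241.9$ GeV |
| $32\pi^2F(s)$ | $(2.02,\,-0.22,\,-0.25,\,0.41)\times10^{-3}\ {\rm GeV}^{-1}$ |
| $32\pi^2F(s_0)$ | $(1.14,\,-0.10,\,-0.25,\,0.18)\times10^{-3}\ {\rm GeV}^{-1}$ |
| $32\pi^2F'(s)$ | $(-7.19,\,0.96,\,0,\,-2.02)\times10^{-8}\ {\rm GeV}^{-3}$ |
| $K_{BB}$ | $5.3\times10^{-15}\ {\rm GeV}^{-5}$ |
| $K_{B\mu}$ | $1.11\times10^{-10}\ {\rm GeV}^{-3}$ |
| $K_{\mu\mu}$ | $-1.7\times10^{-6}\ {\rm GeV}^{-1}$ |
| $a$ | $-0.0326$ GeV |
| $c$ | $1.84\times10^{-14}\ {\rm GeV}^{-3}$ |

**TABLE II.** Upper bounds on the moduli of RPV products at the benchmark. "Global" means that all bilinear couplings vary together. The other bounds take one product at a time.

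| Product | Ref. [4] | Ref. [4] rescaled to MEG II | This work |
|---|---|---|---|
| $B_k^*\lambda_{k21}/\mu_0^2$, $B_k\lambda_{k12}^*/\mu_0^2$ | $1.3\times10^{-4}$ | $1.5\times10^{-5}$ | $3.7\times10^{-8}$ |
| $\mu_1^*B_2/\mu_0^3$ | $7.1\times10^{-7}$ | $7.9\times10^{-8}$ | $3.4\times10^{-9}$; global $1\times10^{-8}$ |
| $B_1^*\mu_2/\mu_0^3$ | $6.5\times10^{-7}$ | $7.3\times10^{-8}$ | $3.4\times10^{-9}$; global $1\times10^{-8}$ |
| $\mu_i^*B_j/\mu_0^3$, one index equal to 3 | $(1.1\text{–}1.5)\times10^{-4}$ | not applicable | $3.4\times10^{-9}$ |
| $B_1^*B_2/\mu_0^4$ | not considered | not applicable | global $2.5\times10^{-9}$ |
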